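\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Pow}{\mathcal{P}}
\newcommand{\Tc}{T^{(2)}}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title{Posets of block subspaces in the convexified Tsirelson space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
W.T.~Gowers asked which posets can occur inside every subspace of a Banach space as the embeddability order of a further subspace. We study this problem for block subspaces. Assuming the Continuum Hypothesis we obtain a solution other than the one-point poset: a space without minimal subspaces, all of whose block subspaces have isomorphic posets. The space lies in the 2-convexified Tsirelson space. Under the Open Coloring Axiom and Martin's Axiom the same posets determine block subspaces up to isomorphism, so the homogeneity of our example is independent of ZFC.
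\end{abstract}

\maketitle

The classification program of W.T.~Gowers \cite{G} looks inside an arbitrary Banach space for a subspace whose structure no longer changes when one passes to further subspaces. One way to record this structure is the poset $P(X)$ of infinite-dimensional subspaces of $X$ ordered by isomorphic embeddability, two subspaces being identified if each embeds in the other. This poset is a single point exactly when $X$ is minimal, that is, when $X$ embeds in all its subspaces. Gowers asked for which posets $P$ there is a space $X$ such that every subspace of $X$ contains a subspace $Z$ with $P(Z)\cong P$ (Problem 7.9 \cite{G}).

The known results give necessary conditions. A solution $P$ with more than one point is uncountable \cite{G} and has an antichain of size continuum \cite{FR1,R}. V.~Ferenczi and C.~Rosendal \cite{FR2} deduced from their dichotomy between minimal and tight spaces that it contains a copy of inclusion modulo finite sets, and hence of every poset of size $\aleph_1$. These results do not say whether such a $P$ exists.

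We consider the problem for block subspaces, the setting of Gowers' Ramsey theorem. For a space $X$ with a basis let $P_b(X)$ be the part of $P(X)$ formed by the classes of block subspaces; the embeddings remain arbitrary. The block version asks for which $P$ there is a space with a basis in which every block subspace has a block subspace $Z$ with $P_b(Z)\cong P$. To our knowledge the one-point poset has been the only solution known in either version, even consistently.

We show that under the Continuum Hypothesis (CH) the block version has another solution. More is true: the 2-convexified Tsirelson space $\Tc$, which has no minimal subspace, contains a block subspace $X$ with $P_b(Y)\cong P_b(X)$ for \emph{all} block subspaces $Y$ of $X$ (Theorem \ref{ch}). The poset is explicit. Its description rests on the criterion of P.G.~Casazza, W.B.~Johnson and L.~Tzafriri \cite{CJT} for equivalence of subsequences of the Tsirelson basis, which we show to govern arbitrary embeddings as well (Theorem \ref{emb}).

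We prove next that some hypothesis beyond ZFC is needed for this example. Under Todor\v{c}evi\'c's Open Coloring Axiom (OCA) and Martin's Axiom (MA), two block subspaces of $\Tc$ have isomorphic posets only if they are isomorphic Banach spaces (Theorem \ref{oca}).

This is a partial answer to Gowers' problem. We do not classify the solutions. We also leave open whether the block version has a non-trivial solution in ZFC alone, and whether the version for all subspaces has one at all.

\

All spaces are real, and subspaces are closed and infinite-dimensional. For $E,F\subset\N$ and $k\in\N$ the notation $E<F$ means $\max E<\min F$, and $k\leq E$ means $k\leq\min E$. Sets $E_1<E_2<\dots$ are called \textit{successive}. We write $(e_n)$ for the unit vectors and $Ex$ for the restriction of a vector $x$ to $E$. A \textit{block subspace} is the closed span $[y_n]$ of non-zero vectors with successive supports, taken with the basis $(y_n)$. A \textit{gap} of an infinite set $M\subset\N$ is a maximal interval of $\N$ disjoint from $M$. The power set $\Pow(M)$ carries the product topology.

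\section{EMBEDDINGS BETWEEN BLOCK SUBSPACES}
This section reduces the posets $P_b(Y)$, for block subspaces $Y$ of $\Tc$, to an order on sets of integers. No additional axiom is used here.

The Tsirelson space $T$ \cite{FJ,CS} is the completion of $c_{00}$ in the norm satisfying
$$
\|x\|_T=\max\Big\{\|x\|_\infty,\ \frac12\sup\Big\{\sum_{j=1}^k\|E_jx\|_T:\ k\leq E_1<\dots<E_k\Big\}\Big\}.
$$
The norm of $\Tc$ is $\|x\|=\|x^2\|_T^{1/2}$, where the square is taken coordinatewise. The basis $(e_n)$ is normalized and 1-unconditional in both spaces, and $\|x\|\leq\|x\|_2$. For infinite $M\subset\N$ let $X_M=[e_n:n\in M]\subset\Tc$.

For a finite set $F\subset\N$ put
$$
\sigma(F)=\sup\{\|x\|_1:\ \supp x\subset F,\ \|x\|_T\leq1\}.
$$
Thus $\sigma(F)$ is the least constant such that $\|x\|_2^2\leq\sigma(F)\|x\|^2$ for all $x$ supported in $F$. It has the following properties.
\begin{enumerate}
\item[(S1)] $\sigma$ is monotone and subadditive, and $\sigma(F)\leq\#F$.
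\item[(S2)] If $k\leq F_1<\dots<F_k$, then $\sigma(F_1\cup\dots\cup F_k)\leq2\max_j\sigma(F_j)$. In particular $\sigma(F)\leq2$ whenever $\#F\leq\min F$.
\item[(S3)] $\sigma$ is unbounded on the finite subsets of any infinite set.
\end{enumerate}
The first two follow from the formula for the norm, and the third holds because $T$ does not contain $\ell_1$. For $N,M\subset\N$ define
$$
\rho(N,M)=\sup\{\sigma(N\cap J):\ J\text{ a finite interval},\ J\cap M=\emptyset\},
$$
and write $N\preceq M$ if $\rho(N,M)<\infty$.

Three known properties of $T$ will be used. The first two pass to $\Tc$ by squaring.
\begin{fact}[{\cite{CJT}, \cite[Chapter II]{CS}}]\label{block}
There is a constant $C_0$ with the following property. If $I_1<I_2<\dots$ are intervals, $k_n\in I_n$, $\supp x_n\subset I_n$ and $\|x_n\|_T=1$, then for all scalars $(\alpha_n)$
$$
C_0^{-1}\Big\|\sum_n\alpha_ne_{k_n}\Big\|_T\leq\Big\|\sum_n\alpha_nx_n\Big\|_T\leq C_0\Big\|\sum_n\alpha_ne_{k_n}\Big\|_T.
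$$
\end{fact}
\begin{fact}[{\cite{CJT}, in the form given in \cite[Section 3]{BKL}}]\label{equiv}
If $M\subset N$ are infinite and $\rho(N,M)<\infty$, then $(e_n)_{n\in M}$ and $(e_n)_{n\in N}$ are equivalent in $T$.
\end{fact}
\begin{fact}[{\cite{CO}, \cite[Chapter V]{CS}}]\label{modified}
There is a constant $C_1$ such that $\sum_{j=1}^k\|E_jx\|_T\leq C_1\|x\|_T$ for all $x\in T$ and all pairwise disjoint $E_1,\dots,E_k\subset[k,\infty)$.
\end{fact}

\begin{theorem}\label{emb}
Let $N,M\subset\N$ be infinite. Then $X_N$ embeds in $X_M$ if and only if $N\preceq M$. If each of these spaces embeds in the other, then their bases are equivalent.
\end{theorem}
In particular $\preceq$ is a quasi-order on infinite sets. Let $[N]$ be the class of $N$ under the associated equivalence, and let $L(M)$ be the poset of classes of infinite subsets of $M$.
\begin{corollary}\label{poset}
Let $Y=[y_n]$ be a block subspace of $\Tc$ and $M=\{\min\supp y_n:n\in\N\}$. Then $P_b(Y)\cong L(M)$, and this poset has no minimal element.
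\end{corollary}
Indeed, by Fact \ref{block} the block subspaces of $Y$ are, up to isomorphism, the spaces $X_N$ with $N\subset M$. By (S3) every infinite $N$ has an infinite subset $N_1$ with $N\not\preceq N_1$.

The proof below is a variant of the argument showing that subspaces of small dimension in far tails of $\Tc$ are uniformly Euclidean (cf.\ \cite{J,CS}).
\begin{proof}[Proof of Theorem \ref{emb}]
If $N\preceq M$, then by Fact \ref{equiv} the bases of $X_{N\cup M}$ and $X_M$ are equivalent. This gives the embedding. It also gives the last assertion, once the converse is proved.

Let then $U:X_N\to X_M$ satisfy $\|x\|\leq\|Ux\|\leq K\|x\|$, with $K\in\N$. Take an interval $J=[a,b)$ disjoint from $M$ and put $F=N\cap J$. For $i\in F$ write $Ue_i=u_i+y_i$, where $\supp u_i\subset[1,a)$ and $\supp y_i\subset[b,\infty)$.

For each $m<a$ we have $|(Ux)(m)|\leq K\|x\|_2$, and so $\sum_{i\in F}u_i(m)^2\leq K^2$. Hence $\sum_{i\in F}\|u_i\|^2\leq aK^2$, and the set $F_0=\{i\in F:\|u_i\|>1/2\}$ has at most $4K^2a$ elements. It is therefore a union of $4K^2$ subsets of $[a,\infty)$ of size at most $a$, and $\sigma(F_0)\leq8K^2$ by (S1) and (S2).

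For $i\in F_1=F\setminus F_0$ we have $\|y_i\|\geq1/2$. Choose a non-negative $f_i$ in the unit ball of $T^*$, supported in $[b,\infty)$, with $f_i(y_i^2)\geq1/4$. The coordinatewise maximum $f=\max_{i\in F_1}f_i$ is a sum of restrictions of the $f_i$ to disjoint sets. Since $\#F_1\leq b$, Fact \ref{modified} gives $\|f\|_{T^*}\leq C_1$. For $x=\sum_{i\in F_1}\alpha_ie_i$ and independent random signs $(\varepsilon_i)$ we obtain
$$
\frac14\|x\|_2^2\leq f\Big(\sum_i\alpha_i^2y_i^2\Big)=\mathbb{E}f\Big(\Big(\sum_i\varepsilon_i\alpha_iy_i\Big)^2\Big)\leq C_1\mathbb{E}\Big\|\sum_i\varepsilon_i\alpha_iy_i\Big\|^2\leq C_1K^2\|x\|^2.
$$
Thus $\sigma(F_1)\leq4C_1K^2$, and $\rho(N,M)\leq(8+4C_1)K^2$.
\end{proof}

Since $\rho$ is subadditive in the first variable, $[N_1\cup N_2]$ is the least upper bound of $[N_1]$ and $[N_2]$. We record two ways of splitting sets, needed in Section \ref{secoca}.
\begin{lemma}\label{split}
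(a) If $N_1,N_2$ are infinite and $A\preceq N_1\cup N_2$, then there is a partition $A=A_1\cup A_2$ with $A_1\preceq N_1$ and $A_2\preceq N_2$.

(b) If $F$ is finite, $\sigma(F)>4$ and $n\leq F$, then $F$ is a union of sets $F_1<\dots<F_n$ with $\sigma(F_j)\geq\sigma(F)/2-2$ for all $j$.
\end{lemma}
\begin{proof}
(a) Given $a\in A$, take the least element of $N_1\cup N_2$ in $[a,\infty)$, choose $i$ such that it lies in $N_i$, and put $a$ in $A_i$. Let $J$ be an interval disjoint from $N_i$ which meets $A_i$, and let $a=\min(A_i\cap J)$. Then $[a,\max J]$ is disjoint from $N_1\cup N_2$. Hence $\rho(A_i,N_i)\leq\rho(A,N_1\cup N_2)$.

(b) Let $s=\sigma(F)/2-2$. As long as possible, remove from what is left of $F$ the shortest initial segment with $\sigma\geq s$. Each such segment has $\sigma\leq s+1$. If there were fewer than $n$ of them, then $F$ would be a union of at most $n$ successive sets with $\sigma\leq s+1$, and (S2) would give $\sigma(F)\leq2s+2<\sigma(F)$. So we can take the first $n$ segments and add the rest of $F$ to the last one.
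\end{proof}

\section{CONTINUUM HYPOTHESIS CASE}
Here we construct the homogeneous space. We cut two sets $M,M'$ into finite pieces which are increasingly hard to distinguish by first-order formulas, and then match the subsets of $M$ with those of $M'$ piece by piece. The matching is the classical back-and-forth argument for reduced products (cf.\ \cite{JO}). The idea of thinning out a sequence of structures until their theories converge was used by S.~Ghasemi \cite{Gh}. In our situation no piece may be discarded, so the thinning is done by means of Galvin's lemma.

\begin{fact}[\cite{GP}]\label{galvin}
Let $\mathcal F$ be a family of non-empty finite subsets of $\N$. Every infinite set has an infinite subset $N$ such that either no subset of $N$ belongs to $\mathcal F$, or every infinite subset of $N$ has an initial segment in $\mathcal F$.
\end{fact}

For a non-empty finite $A\subset\N$ we regard $\Pow(A)$ as a structure with the unary relation $B=\emptyset$ and the binary relations $\rho(B,C)\leq k$, $k\in\N$. Given $B_i\subset A$ and $B_i'\subset A'$, write
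$$
(A;B_1,\dots,B_m)\equiv_n(A';B_1',\dots,B_m')
$$
if the two tuples satisfy the same formulas of quantifier depth at most $n$ which involve only the unary relation and the binary relations with $k\leq n$. For $m=0$ we write $A\equiv_nA'$. For fixed $m$ and $n$ there are finitely many such formulas up to logical equivalence. This has two standard consequences.
\begin{enumerate}
\item[(E1)] For fixed $m$ the relation $\equiv_n$ has finitely many classes.
\item[(E2)] If $(A;\bar B)\equiv_{n+1}(A';\bar B')$, then for every $C\subset A$ there is $C'\subset A'$ with $(A;\bar B,C)\equiv_n(A';\bar B',C')$.
\end{enumerate}

\begin{theorem}\label{ch}
Assume CH. Every block subspace of $\Tc$ has a block subspace $X$ such that $P_b(Y)\cong P_b(X)$ for every block subspace $Y$ of $X$.
\end{theorem}
Every subspace of $X$ contains a basic sequence equivalent to a block sequence of $X$. Together with Corollary \ref{poset} this gives the announced solution of the block version of Gowers' problem.
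\begin{corollary}\label{gowers}
Assume CH. There are a poset $P$ without minimal elements and a space $X$ with an unconditional basis such that $P_b(Y)\cong P$ for all block subspaces $Y$ of $X$. The space $X$ has no minimal subspace, and each of its subspaces contains a space $Z$ with a basis such that $P_b(Z)\cong P$.
\end{corollary}

\begin{proof}[Proof of Theorem \ref{ch}]
By Corollary \ref{poset} it suffices to find, inside a given infinite set, an infinite $M_0$ such that $L(M)\cong L(M')$ for all infinite $M,M'\subset M_0$.

Both alternatives in Fact \ref{galvin} pass to infinite subsets. By (E1) we can choose, inside the given set, infinite sets $M_1\supset M_2\supset\dots$ such that $M_n$ satisfies one of the alternatives for each $\equiv_n$-class of finite sets. Take an infinite $M_0\subset M_1$ and $r_1<r_2<\dots$ with $M_0\cap[r_n,\infty)\subset M_n$. Then the following holds.
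\begin{enumerate}
\item[(G)] If $A,N\subset M_0\cap[r_n,\infty)$, with $A$ finite and non-empty and $N$ infinite, then $N$ has a non-empty finite initial segment $A'$ with $A'\equiv_nA$.
\end{enumerate}
Fix infinite $M,M'\subset M_0$. Removing finitely many points does not change $L(M)$ or $L(M')$, so we assume $r_1\leq M\cup M'$.

\begin{claim}\label{pieces}
There are partitions of $M$ and $M'$ into non-empty finite sets $A_1<A_2<\dots$ and $A_1'<A_2'<\dots$, with minima $a_l$ and $a_l'$, such that
\begin{enumerate}
\item[(i)] for every $n$ we have $A_l\equiv_nA_l'$ for all large $l$,
\item[(ii)] $\max\{a_l,a_l'\}<\min\{a_{l+2},a_{l+2}'\}$ for all $l$.
\end{enumerate}
\end{claim}
Proof of Claim \ref{pieces}. Suppose that the first $l-1$ pieces of both sets are chosen. Let $a_l,a_l'$ be the least remaining elements, and let $n_l$ be the largest $n$ with $r_n\leq\min\{a_l,a_l'\}$. If $l$ is odd, let $A_l$ be a finite initial segment of the rest of $M$ with $\max A_l\geq\max\{a_l,a_l'\}$. By (G) the rest of $M'$ has an initial segment $A_l'\equiv_{n_l}A_l$. If $l$ is even, exchange the roles of $M$ and $M'$. Then (i) holds because $n_l\to\infty$. Each of the two sets is treated first at one of the steps $l$ and $l+1$, which gives (ii).

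\

For finite $I\subset\N$ put $\tau(I)=\sigma(\{a_l:l\in I\})$ and $\tau'(I)=\sigma(\{a_l':l\in I\})$. By (ii) the intervals with endpoints $a_l,a_l'$ are successive when $l$ runs over the integers of one parity. Fact \ref{block} and (S1) therefore yield
\begin{equation}\label{outer}
(2C_0)^{-1}\tau(I)\leq\tau'(I)\leq2C_0\tau(I).
\end{equation}
For $N\subset M$ let $s(N)=\{l:N\cap A_l\neq\emptyset\}$, and define $s'(N')$ for $N'\subset M'$ in the same way. The next claim, which applies equally to $M'$, separates what happens inside the pieces from what happens between them.

\begin{claim}\label{separate}
Infinite sets $N_1,N_2\subset M$ satisfy $N_1\preceq N_2$ if and only if
\begin{enumerate}
\item[(a)] $\sup_l\rho(N_1\cap A_l,N_2\cap A_l)<\infty$, and
\item[(b)] $\sup\{\tau(s(N_1)\cap I):\ I\text{ an interval},\ I\cap s(N_2)=\emptyset\}<\infty$.
\end{enumerate}
\end{claim}
Proof of Claim \ref{separate}. Let $I_l=[a_l,a_{l+1})$. If an interval $J$ misses $N_2\cap A_l$, then $J\cap I_l$ misses $N_2$. So the supremum in (a) is at most $\rho(N_1,N_2)$. If an interval $I$ misses $s(N_2)$, then the interval $\bigcup_{l\in I}I_l$ misses $N_2$. Picking one point of $N_1\cap A_l$ for each $l\in s(N_1)\cap I$ and using Fact \ref{block}, we see that the supremum in (b) is at most $C_0\rho(N_1,N_2)$.

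Conversely, let both suprema be at most $K$ and let $J$ be an interval disjoint from $N_2$. Then $I=\{l:I_l\subset J\}$ is an interval disjoint from $s(N_2)$, and $\sigma(N_1\cap A_l)\leq K$ for $l\in I$ by (a). If $x=\sum_{l\in I}x_l$ with $\supp x_l\subset N_1\cap A_l$, then by (b) and Fact \ref{block}
$$
\|x\|_1\leq K\sum_{l\in I}\|x_l\|_T\leq K^2\Big\|\sum_{l\in I}\|x_l\|_T\,e_{a_l}\Big\|_T\leq C_0K^2\|x\|_T.
$$
At most two further intervals $I_l$ meet $J$, and for these $\sigma(N_1\cap J\cap I_l)\leq K$ by (a). Hence $\sigma(N_1\cap J)\leq C_0K^2+2K$, which proves the claim.

\

Call a set $\Gamma\subset\Pow(M)\times\Pow(M')$ \textit{matched} if for all $(N_1,N_1'),\dots,(N_m,N_m')\in\Gamma$ and all $n$ the relation
\begin{equation}\label{match}
(A_l;N_1\cap A_l,\dots,N_m\cap A_l)\equiv_n(A_l';N_1'\cap A_l',\dots,N_m'\cap A_l')
\end{equation}
holds for all large $l$. The set $\{(\emptyset,\emptyset)\}$ is matched by Claim \ref{pieces}(i) and (E2), and the union of a chain of matched sets is matched.

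\begin{claim}\label{extend}
Let $\Gamma\neq\emptyset$ be countable and matched. For every $N\subset M$ there is $N'\subset M'$ such that $\Gamma\cup\{(N,N')\}$ is matched. Likewise for every $N'\subset M'$ there is such an $N\subset M$.
\end{claim}
Proof of Claim \ref{extend}. List $\Gamma$ as $(N_i,N_i')_{i\in\N}$, allowing repetitions. Let $m_l$ be the largest $m\leq l$ for which \eqref{match} holds with $n=m+1$. This number is defined for large $l$ and tends to infinity. By (E2) there is $B_l'\subset A_l'$ such that the two tuples of length $m_l$, extended by $N\cap A_l$ and by $B_l'$ respectively, are $\equiv_{m_l}$-equivalent. Put $N'=\bigcup_lB_l'$. The other assertion is symmetric.

\

By CH the sets $\Pow(M)$ and $\Pow(M')$ have cardinality $\aleph_1$. Applying Claim \ref{extend} in a recursion of length $\omega_1$, we obtain a matched $\Gamma$ with domain $\Pow(M)$ and range $\Pow(M')$.

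If $(N,N')\in\Gamma$, then $s(N)$ and $s'(N')$ differ by a finite set. In particular $N$ is infinite exactly when $N'$ is. Take two pairs $(N_1,N_1'),(N_2,N_2')\in\Gamma$ of infinite sets with $N_1\preceq N_2$, and let $K\in\N$ bound both suprema in Claim \ref{separate}. By \eqref{match} we have $\rho(N_1'\cap A_l',N_2'\cap A_l')\leq K$ for large $l$, so $N_1',N_2'$ satisfy (a). Choose $l_0$ such that $s(N_i)$ and $s'(N_i')$ agree beyond $l_0$ for $i=1,2$. By \eqref{outer} the sets $N_1',N_2'$ satisfy (b) with the bound $l_0+2C_0K$. Hence $N_1'\preceq N_2'$. The reverse implication is symmetric, so $\Gamma$ induces an order isomorphism of $L(M)$ onto $L(M')$.
\end{proof}

\begin{remark}
CH was used only in the final recursion, and not in the choice of $X$. Without it, the finite matched sets still form a back-and-forth system between $L(M)$ and $L(M')$. Thus in ZFC the posets of all block subspaces of $X$ are elementarily equivalent.
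\end{remark}

\section{OPEN COLORING AXIOM CASE}\label{secoca}
We now show that under forcing axioms the situation is the opposite one. The axioms OCA and MA, which are jointly consistent with ZFC \cite{To}, enter only through I.~Farah's lifting theorem \cite{F2} (see \cite{F1} for an earlier version). We state it for $F_\sigma$ ideals.

\begin{fact}\label{lift}
Assume OCA and MA. Let $\I$ be an $F_\sigma$ ideal on $\N$ containing the finite sets, and let $h:\Pow(\N)\to\Pow(\N)/\I$ be a Boolean homomorphism vanishing on finite sets. Then there are a continuous $\Phi:\Pow(\N)\to\Pow(\N)$ and a non-meager ideal $\mathcal J$ such that $\Phi(S)$ represents $h(S)$ for all $S\in\mathcal J$.
\end{fact}
The homomorphism need not be unital, since one can restrict $\I$ to a set representing $h(\N)$. Given pairwise disjoint finite sets $u_1,u_2,\dots$, the sets containing infinitely many $u_i$ form a comeager family. Hence $\mathcal J$ contains a union $\Omega$ of infinitely many $u_i$, and $\Phi$ represents $h$ on the whole of $\Pow(\Omega)$. We use Fact \ref{lift} only in this form.

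\begin{theorem}\label{oca}
Assume OCA and MA. Block subspaces $Y,Z$ of $\Tc$ satisfy $P_b(Y)\cong P_b(Z)$ if and only if $Y$ and $Z$ are isomorphic.
\end{theorem}
By Corollary \ref{poset} every block subspace $Z$ has a block subspace in which $Z$ does not embed. Comparing with Theorem \ref{ch} we obtain the following.
\begin{corollary}
It is independent of ZFC whether some block subspace of $\Tc$ yields a solution of the block version of Gowers' problem.
\end{corollary}

To apply Fact \ref{lift} we have to extract Boolean homomorphisms from an order isomorphism $\Theta:L(M)\to L(M')$. Fix infinite $V\subset M$ and $V'\subset M'$ with $\Theta[V]=[V']$, and let
$$
\I=\{A\subset M:A\preceq V\},\qquad \I'=\{A'\subset M':A'\preceq V'\}.
$$
These are ideals containing the finite sets. They are $F_\sigma$, because $\rho$ is lower semicontinuous in the first variable. We say that $A\subset M$ and $A'\subset M'$ \textit{correspond} if $\Theta[A\cup V]=[A'\cup V']$. Every subset of $M$ corresponds to some subset of $M'$, and conversely. If $A$ and $A'$ correspond, then $A\in\I$ exactly when $A'\in\I'$.

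Call $D\subset M$ \textit{saturated} if $A\setminus D\in\I$ for every $A\subset M$ with $A\preceq D\cup V$. Call $D$ \textit{central} if both $D$ and $M\setminus D$ are saturated. In that case
\begin{equation}\label{both}
A\subset M,\quad A\preceq D\cup V,\quad A\preceq(M\setminus D)\cup V\quad\Longrightarrow\quad A\in\I.
\end{equation}
The same definitions are made in $M'$, and the next lemma also holds with the two sides exchanged.

\begin{lemma}\label{central}
(a) The central sets form an algebra of subsets of $M$, closed under changes by members of $\I$.

(b) Let $(J_k)$ be successive finite intervals whose endpoints form a set $W\preceq V$. Then $M\cap\bigcup_kJ_k$ is central.

(c) If $A,A'$ correspond and $D,D'$ are corresponding central sets, then $A\cap D$ and $A'\cap D'$ correspond.

(d) Every central $D\subset M$ corresponds to a central $D'\subset M'$, unique modulo $\I'$. The map $D\mapsto D'$ preserves the Boolean operations modulo $\I'$.
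\end{lemma}
\begin{proof}
(a) The sets $\emptyset$ and $M$ are saturated. Saturated sets are closed under finite intersections and under changes by members of $\I$ directly from the definition. They are closed under finite unions by Lemma \ref{split}(a).

(b) Let $D$ be the set in question or its complement in $M$, and let $A\subset M\setminus D$ satisfy $A\preceq D\cup V$. An interval $J$ disjoint from $V\cup W$ either lies in one $J_k$ or misses all of them. So if $J$ meets $A$, then it misses $D$, and $\sigma(A\cap J)\leq\rho(A,D\cup V)$. Thus $A\preceq V\cup W\preceq V$.

(c) Since $\Theta$ preserves greatest lower bounds, it is enough to show that $[(A\cap D)\cup V]$ is the greatest lower bound of $[A\cup V]$ and $[D\cup V]$. Let $[B]$, with $B\subset M$, be a lower bound. By Lemma \ref{split}(a) we have $B=B_1\cup B_2$ with $B_1\preceq(A\cap D)\cup V$ and $B_2\preceq(A\setminus D)\cup V$. By \eqref{both}, $B_2\in\I$, and so $B\preceq(A\cap D)\cup V$.

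(d) Let $N_1',N_2'\supset V'$ correspond to $D$ and $M\setminus D$. As $\Theta$ preserves least upper bounds and the greatest element, $M'\preceq N_1'\cup N_2'$. By Lemma \ref{split}(a) there is a partition $M'=D_1'\cup D_2'$ with $D_i'\preceq N_i'$. By \eqref{both}, transferred through $\Theta$, a subset of $M'$ lying below both $N_1'$ and $N_2'$ belongs to $\I'$. Consequently, if $A'\subset M'$ and $A'\preceq N_1'$, then $A'\setminus D_1'=A'\cap D_2'\in\I'$. This shows that $D_1'$ is saturated and, on taking $A'=N_1'$, that $[N_1']=[D_1'\cup V']$. The same holds for $D_2'$. So $D'=D_1'$ is central and corresponds to $D$, and its complement corresponds to $M\setminus D$. Two saturated sets corresponding to $D$ contain each other modulo $\I'$, which gives uniqueness. Intersections are preserved by (a), (c) and uniqueness.
\end{proof}

The proof of the theorem ends with a counting argument of the kind familiar from the rigidity theory of reduced products (cf.\ \cite{DFV}).
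\begin{proof}[Proof of Theorem \ref{oca}]
Isomorphic block subspaces have equivalent normalized bases by Fact \ref{block} and Theorem \ref{emb}, hence isomorphic posets. For the converse it suffices, by symmetry and the results of Section 1, to show that the existence of an order isomorphism $\Theta:L(M)\to L(M')$ implies $M\preceq M'$.

Suppose that $M\not\preceq M'$. Then there are pairs $b_i<c_i$ of consecutive elements of $M'$, with $2\leq b_1<b_2<\dots$, such that $\sigma(M\cap(b_i,c_i))\to\infty$. The interval $[b,2^bb)$ is the union of the $b$ intervals $[2^jb,2^{j+1}b)$, $0\leq j<b$, so $\sigma([b,2^bb))\leq4$ by (S2). Hence the sets $H_i=M\cap[2^{b_i}b_i,c_i)$ satisfy $\sigma(H_i)\to\infty$, and we may assume $\sigma(H_i)>4$. Split $H_i$ into $2^{b_i}+1$ sets by Lemma \ref{split}(b). List all the resulting sets as $Q_1<Q_2<\dots$, and let $u_i=\{k:Q_k\subset H_i\}$. Thus
\begin{equation}\label{cells}
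\sigma(Q_k)\to\infty,\qquad \#u_i>2^{b_i},\qquad \#Q_k<c_i\ \text{ for }k\in u_i.
\end{equation}

Let $V$ consist of the points $\min Q_k$ and $\max Q_k$, $k\in\N$, and take $V'$, $\I$, $\I'$ as above. For $S\subset\N$ the set $Q_S=\bigcup_{k\in S}Q_k$ is central by Lemma \ref{central}(b). A gap of $V$ meets at most one $Q_k$, and each $Q_k$ lies in one gap apart from its endpoints. Therefore, for $A\subset M$,
\begin{equation}\label{small}
A\cap Q_S\in\I\quad\Longleftrightarrow\quad\sup_{k\in S}\sigma(A\cap Q_k)<\infty.
\end{equation}
In particular $Q_S\in\I$ exactly when $S$ is finite. By Lemma \ref{central} and Fact \ref{lift} there are a union $\Omega$ of infinitely many $u_i$ and a continuous $\Phi:\Pow(\Omega)\to\Pow(M')$ such that $\Phi(S)$ is central and corresponds to $Q_S$ for every $S\subset\Omega$. Write $\varphi(A')=\rho(A',V')$, and $A'\sim_rB'$ if $\varphi(A'\sd B')\leq r$.

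The plan is to find indices $k\in u_i$ for which a large part of $\Phi(\{k\})$ lies beyond $c_i$. This part can be cut into more large pieces than $Q_k$ has points.

\begin{claim}\label{uniform}
We can choose $\Omega$ and $\Phi$ so that, for some $r$, we have $\varphi(\Phi(\emptyset))\leq r$ and $\Phi(S\cap R)\sim_r\Phi(S)\cap\Phi(R)$ for all $S,R\subset\Omega$.
\end{claim}
Proof of Claim \ref{uniform}. For $r\in\N$ the pairs $(S,R)$ with $\Phi(S\cap R)\sim_r\Phi(S)\cap\Phi(R)$ form a closed set, and these sets cover $\Pow(\Omega)^2$. By the Baire theorem one of them contains all pairs with $S\cap w=s$ and $R\cap w=t$, for some $s,t\subset w$, where $w\subset\Omega$ is a finite union of sets $u_i$. Replace $\Omega$ by $\Omega\setminus w$ and put $\Phi_1(S)=\Phi(s\cup S)$, $\Phi_2(S)=\Phi(t\cup S)$, $\Phi_3(S)=\Phi((s\cap t)\cup S)$. Then $\Phi_3(S\cap R)\sim_r\Phi_1(S)\cap\Phi_2(R)$ for all $S,R\subset\Omega$. In particular $\Phi_3(S)\sim_r\Phi_1(S)\cap\Phi_2(\Omega)$ and $\Phi_3(S)\sim_r\Phi_1(\Omega)\cap\Phi_2(S)$. With $B=\Phi_1(\Omega)\cap\Phi_2(\Omega)$ we get
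$$
\Phi_3(S)\cap\Phi_3(R)\sim_{2r}\Phi_1(S)\cap\Phi_2(R)\cap B\sim_r\Phi_3(S\cap R)\cap B\sim_{2r}\Phi_3(S\cap R).
$$
Since $\Phi_3(S)\sd\Phi(S)\in\I'$, we can replace $\Phi$ by $\Phi_3$ and increase $r$.

\

Put $D_k=\Phi(\{k\})$ for $k\in\Omega$. By Claim \ref{uniform}, for every $S\subset\Omega$,
\begin{equation}\label{atoms}
\varphi(D_k\setminus\Phi(S))\leq r\ \text{ if }k\in S,\qquad\varphi(D_k\cap\Phi(S))\leq2r\ \text{ if }k\notin S.
\end{equation}

\begin{claim}\label{large}
$\varphi(D_k)\to\infty$ as $k\to\infty$ in $\Omega$.
\end{claim}
Proof of Claim \ref{large}. Suppose that $\varphi(D_k)\leq K$ for all $k$ in an infinite set $S\subset\Omega$, where $K\geq r$. For every tail $S_0$ of $S$ we have $\Phi(S_0)\notin\I'$, so $\sigma(\Phi(S_0)\cap J)$ is unbounded as $J$ runs over the gaps of $V'$. For a given $J$, continuity yields $\Phi(S_0)\cap J=\Phi(s)\cap J$ for any sufficiently long finite initial segment $s$ of $S_0$. Thus there are finite subsets $s_1<s_2<\dots$ of $S$ and distinct gaps $J_n$ of $V'$ with $\sigma(\Phi(s_n)\cap J_n)\to\infty$. Let $E=\bigcup_n(\Phi(s_n)\cap J_n)$, and let $A\subset M$ correspond to $E$. By Claim \ref{uniform},
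\begin{equation}\label{trace}
E\cap\Phi(R)\cap J_n\sim_r\Phi(s_n\cap R)\cap J_n\qquad(R\subset\Omega,\ n\in\N).
\end{equation}
For $R_0=\bigcup_ns_n$ this gives $E\cap\Phi(R_0)\notin\I'$. By Lemma \ref{central}(c) and \eqref{small} the numbers $\sigma(A\cap Q_k)$, $k\in R_0$, are unbounded. They remain unbounded on some $R\subset R_0$ which has at most one point in each $s_n$, and then $E\cap\Phi(R)\notin\I'$ for the same reasons. But \eqref{trace} gives $\varphi(E\cap\Phi(R))\leq K+r$. This contradiction proves the claim.

\

Let $u_i\subset\Omega$. Since $\#u_i>2^{b_i}$, there are distinct $k_i,k_i'\in u_i$ such that $D_{k_i}$ and $D_{k_i'}$ have the same intersection with $[1,b_i]$. By \eqref{atoms} this intersection has $\varphi\leq2r$. By Claim \ref{large} there are gaps $J_i$ of $V'$ such that the sets
$$
E_i=(D_{k_i}\cap J_i)\setminus[1,b_i]
$$
satisfy $\sigma(E_i)\to\infty$. As $E_i\subset M'$ and $c_i$ is the successor of $b_i$ in $M'$, we have $c_i\leq E_i$. From now on $i$ runs over an infinite set on which the gaps $J_i$ are successive and $\sigma(E_i)>4$.

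By Lemma \ref{split}(b) split $E_i$ into sets $E_{i,1}<\dots<E_{i,c_i}$ with $\min_j\sigma(E_{i,j})\to\infty$. Let $J_{i,j}$ be the smallest interval containing $E_{i,j}$, and let $\Lambda$ be the set of all these pairs $(i,j)$. The gap $J_i$ contains at most $2c_i$ endpoints of such intervals, all of them in $[c_i,\infty)$. By (S1) and (S2) the set of all endpoints has $\varphi\leq4$. Hence, by Lemma \ref{central}(b), the set
$$
W_x=M'\cap\bigcup_{(i,j)\in x}J_{i,j}
$$
is central for every $x\subset\Lambda$. Apply Lemma \ref{central}(d) to $\Theta^{-1}$, and Fact \ref{lift} with the finite sets $\{i\}\times[1,c_i]$. After restricting $i$ to a smaller infinite set, and $\Lambda$ accordingly, we obtain a continuous $\Psi:\Pow(\Lambda)\to\Pow(M)$ such that $\Psi(x)$ is central and corresponds to $W_x$ for every $x\subset\Lambda$.

Now put $E=\bigcup_iE_i$ and let $A\subset M$ correspond to $E$. For $x,y\subset\Lambda$ write $x_i=\{j:(i,j)\in x\}$ and
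$$
d_i(x,y)=\sigma\big(A\cap(\Psi(x)\sd\Psi(y))\cap Q_{k_i}\big).
$$
Each $d_i$ is a locally constant function on $\Pow(\Lambda)^2$.

\begin{claim}\label{detect}
Let $x,y\subset\Lambda$ and let $R$ be a set of indices $i$. Then $\sup_{i\in R}d_i(x,y)<\infty$ if and only if $x_i=y_i$ for all but finitely many $i\in R$.
\end{claim}
Proof of Claim \ref{detect}. Let $S=\{k_i:i\in R\}$. The central sets $(\Psi(x)\sd\Psi(y))\cap Q_S$ and $W_{x\sd y}\cap\Phi(S)$ correspond. By \eqref{small} and Lemma \ref{central}(c) the supremum is finite exactly when $E\cap W_{x\sd y}\cap\Phi(S)\in\I'$. The sets $E_i\subset D_{k_i}$ lie in distinct gaps of $V'$, so \eqref{atoms} gives $E\cap\Phi(S)\sim_{2r}\bigcup_{i\in R}E_i$. The condition therefore says that
$$
\bigcup\{E_{i,j}:\ i\in R,\ (i,j)\in x\sd y\}\in\I'.
$$
Since $\min_j\sigma(E_{i,j})\to\infty$, this holds exactly when the union is finite.

\

By Claim \ref{detect}, the closed sets
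$$
\{(x,y):\ d_i(x,y)\leq K\text{ whenever }x_i=y_i\},\qquad K\in\N,
$$
cover $\Pow(\Lambda)^2$. Fix $K$ for which this set has non-empty interior. Again by Claim \ref{detect}, the closed sets
$$
\{(x,y):\ d_i(x,y)>K\text{ whenever }i\geq i_0\text{ and }x_i\neq y_i\},\qquad i_0\in\N,
$$
cover $\Pow(\Lambda)^2$. A second use of the Baire theorem gives $i_0$ and non-empty basic open sets $O,O'\subset\Pow(\Lambda)$ such that both conditions hold on $O\times O'$.

Take $i\geq i_0$ so large that membership in $O$ and $O'$ does not depend on the coordinates $(i,j)$. For each $z\subset[1,c_i]$ choose $x^z\in O$ and $y^z\in O'$ with $x^z_i=y^z_i=z$. By \eqref{cells} we have $\#Q_{k_i}<c_i$, so there are $z\neq z'$ with $\Psi(x^z)\cap Q_{k_i}=\Psi(x^{z'})\cap Q_{k_i}$. Then
$$
K<d_i(x^{z'},y^z)=d_i(x^z,y^z)\leq K.
$$
This contradiction shows that $M\preceq M'$.
\end{proof}

\begin{thebibliography}{99}
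\bibitem{BKL} K.~Beanland, T.~Kania, N.J.~Laustsen, \emph{Closed ideals of operators on the Tsirelson and Schreier spaces}, J. Funct. Anal. 279 (2020), 108668.
\bibitem{CJT} P.G.~Casazza, W.B.~Johnson, L.~Tzafriri, \emph{On Tsirelson's space}, Israel J. Math. 47 (1984), 81--98.
\bibitem{CO} P.G.~Casazza, E.~Odell, \emph{Tsirelson's space and minimal subspaces}, Texas Functional Analysis Seminar 1982--1983, Longhorn Notes, Univ. of Texas, Austin, 61--72.
\bibitem{CS} P.G.~Casazza, T.J.~Shura, \emph{Tsirelson's space}, Lecture Notes in Math. 1363, Springer, 1989.
\bibitem{DFV} B.~De Bondt, I.~Farah, A.~Vignati, \emph{Trivial isomorphisms between reduced products}, arXiv:2307.06731.
\bibitem{F1} I.~Farah, \emph{Luzin gaps}, Trans. Amer. Math. Soc. 356 (2004), 2197--2239.
\bibitem{F2} I.~Farah, \emph{Biba's trick, with applications}, arXiv:2412.09716.
\bibitem{FR1} V.~Ferenczi, C.~Rosendal, \emph{Ergodic Banach spaces}, Adv. Math. 195 (2005), 259--282.
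\bibitem{FR2} V.~Ferenczi, C.~Rosendal, \emph{Banach spaces without minimal subspaces}, J. Funct. Anal. 257 (2009), 149--193.
\bibitem{FJ} T.~Figiel, W.B.~Johnson, \emph{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. 29 (1974), 179--190.
\bibitem{GP} F.~Galvin, K.~Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic Logic 38 (1973), 193--198.
\bibitem{Gh} S.~Ghasemi, \emph{Reduced products of metric structures: a metric Feferman--Vaught theorem}, J. Symbolic Logic 81 (2016), 856--875.
\bibitem{G} W.T.~Gowers, \emph{An infinite Ramsey theorem and some Banach-space dichotomies}, Ann. of Math. 156 (2002), 797--833.
\bibitem{J} W.B.~Johnson, \emph{Banach spaces all of whose subspaces have the approximation property}, Special Topics of Applied Mathematics (Bonn, 1979), North-Holland, 1980, 15--26.
\bibitem{JO} B.~J\'onsson, P.~Olin, \emph{Almost direct products and saturation}, Compositio Math. 20 (1968), 125--132.
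\bibitem{R} C.~Rosendal, \emph{Incomparable, non-isomorphic and minimal Banach spaces}, Fund. Math. 183 (2004), 253--274.
\bibitem{To} S.~Todor\v{c}evi\'c, \emph{Partition problems in topology}, Contemp. Math. 84, Amer. Math. Soc., 1989.
\end{thebibliography}

\end{document}
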